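\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clo}{\overline{\Omega}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\JM}{Mierczy\'nski}
\newcommand{\Pol}{Pol\'a\v{c}ik}

\begin{document}
\title{A short proof that globally positive solutions of a linear
parabolic Dirichlet problem are unique up to a factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note is concerned with solutions of the equation
\begin{equation*}
u_t=\sum_{i,j=1}^n a_{ij}(x)\frac{\partial^2u}{\partial x_i\partial x_j}
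+\sum_{i=1}^n a_i(x)\frac{\partial u}{\partial x_i}+a_0(t,x)u,
\quad t\in\R,\ x\in\Omega,
\tag{E}
\end{equation*}
on a bounded domain $\Omega\subset\R^n$, subject to
\begin{equation*}
u(t,x)=0,\quad t\in\R,\ x\in\partial\Omega .
\tag{BC}
\end{equation*}
\JM\ \cite[Thm.~2.11]{M2} proved that the solutions which exist for all
time and never change sign form a vector space of dimension one. We
give a short proof of this result (Theorem~\ref{main}) under the same
hypotheses. It takes from the theory of PDEs only two textbook facts,
both about the autonomous equation with $a_0=0$: analyticity of the
semigroup in $L^p$, and its irreducibility.

The case $n=1$ is due to Chow, Lu and Mallet-Paret \cite{CLM}, and Robin
conditions were treated in \cite{M1}. The proof in \cite{M2} combines
boundary estimates of the Green's function, uniform over the weak$^*$
hull of $a_0$, with the exponential separation theorem of \Pol\ and
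Tere\v{s}\v{c}\'ak \cite{PT}. A simpler proof of uniqueness was later
given by \Pol\ \cite{P}. According to its abstract, it rests on an
exponential growth theorem for expressions involving solutions of the
adjoint equation. H\'uska and \Pol\ \cite{HP} and H\'uska, \Pol\ and
Safonov \cite{HPS} extended the result to Lipschitz domains and rough
time-dependent coefficients. In \cite{HPS}, and in the recent paper of
Liang and Wang \cite{LW}, the work is done by Harnack inequalities up to
the boundary. These papers cover more equations than we do.

Our proof assumes no Harnack inequality. It also needs no hull, Green's
function, exponential separation, adjoint nonautonomous equation, Hopf
lemma or Krein--Rutman theorem. Since $a_0$ is bounded, it changes
positive solutions only by a bounded factor on a time interval of fixed
length. It is therefore enough to estimate the single operator
$S=e^{-A}$ defined below. One integration by parts, in the form
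$\norm{Sf}_2^2=\ip{f}{S^*Sf}$, shows that all the functions
$Sf/\norm{Sf}_1$ with $f\ge0$ lie in a weakly compact set not containing
zero, and the estimate follows at once.

Several ingredients are borrowed. Discarding a bounded potential is a
standard device for Feynman--Kac semigroups. The conclusion of
Proposition~\ref{rankone} is a form of the intrinsic ultracontractivity
of Davies and Simon \cite{DS} (see \cite{KS} for nonsymmetric operators),
and the use of smoothing together with duality belongs to the same circle
of ideas. For smoothing conditions like \eqref{smooth} see also
\cite{DG}. Proposition~\ref{quotient} is a counterpart of the focusing
property \cite[Prop.~2.9]{M2} and of the Harnack inequality for quotients
in \cite{HPS}; it bounds a projective diameter in the sense of Birkhoff
\cite{Bi}. The limiting construction and the choice of an extremal
constant in the final proof are well known (compare \cite{HPS,LW}). What
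we contribute is the elementary derivation of the two propositions, and
with it a complete proof in about two pages.

Section~\ref{Basic} fixes the setting and contains two lemmas. The
theorem is proved in Section~\ref{Positive}. The Appendix records what
the argument requires of other boundary conditions.

\section{Basic facts about solutions}
\label{Basic}

All functions are real. We write $L^p$ for $L^p(\Omega)$,
$\norm{\cdot}_p$ for its norm, $\ip{\cdot}{\cdot}$ for the inner product
of $L^2$, and $L^2_+$ for the cone of nonnegative elements of $L^2$.
Inequalities between functions hold almost everywhere. Two nonnegative
functions are \emph{comparable} if each is at most a constant times the
other. Further, $\one$ is the constant function $1$,
$d(x):=\dist(x,\partial\Omega)$, and $C^1_0$ is the space of functions in
$C^1(\clo)$ that vanish on $\partial\Omega$.

As in \cite{M2}, we assume that $\partial\Omega$ is of class $C^2$, that
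the matrix $(a_{ij})$ is symmetric and positive definite on $\clo$, and
that $a_{ij}\in C^2(\clo)$, $a_i\in C^1(\clo)$ and
$a_0\in L^\infty(\R\times\Omega)$. Put $R:=\esssup|a_0|$. With
$D_i:=\partial/\partial x_i$, equation (E) reads $u_t+\mathcal Au=a_0u$,
where
\[
\mathcal Au=-\sum_{i,j=1}^nD_i(a_{ij}D_ju)+\sum_{i=1}^nb_iD_iu,
\qquad a_{ij},\,b_i\in C^1(\clo).
\]
Only this form is used, so the divergence form variant in \cite{M2} is
covered as well.

Let $A$ be the Dirichlet realization of $\mathcal A$ in $L^2$, and let
$S(t):=e^{-tA}$. The adjoint $A^*$ is the Dirichlet realization of the
formal adjoint of $\mathcal A$. Both differential operators can be
written in nondivergence form with coefficients continuous on $\clo$.
Let $T(t)$ stand for either $S(t)$ or $S(t)^*$. The two facts that we
quote are the following.

\begin{description}
\item[(F1)] For $2\le p<\infty$, $T(t)$ restricts to a strongly
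continuous analytic semigroup on $L^p$. Its generator has domain
$W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$, with graph norm equivalent to
the $W^{2,p}$-norm. (See \cite{A} or \cite[Sect.~3.1.1]{L}.)
\item[(F2)] If $t>0$ and $f\in L^2_+\setminus\{0\}$, then $T(t)f>0$
almost everywhere. (See \cite[Sect.~4.2]{O}; here the connectedness of
$\Omega$ is used.)
\end{description}

We abbreviate $S:=S(1)$ and $T:=T(1)$.

\begin{lemma}
\label{smoothing}
\emph{(i)} For $t>0$ the operator $T(t)$ is bounded from $L^2$ to
$C^1_0$, and hence compact on $L^2$.

\emph{(ii)} $T\one$ is comparable to $d$, and there is $M>0$ such that
\begin{equation}
\label{smooth}
|Tf|\le M\norm{f}_2\,T\one\quad\text{for all }f\in L^2 .
\end{equation}
\end{lemma}

\begin{proof}
(i) By (F1), $T(t)$ is bounded from $L^p$ to $W^{2,p}\cap W^{1,p}_0$.
Splitting $t$ into finitely many parts and using the Sobolev embedding
after each, we reach an exponent $p>n$. For such $p$ the latter space
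embeds in $C^1_0$.

(ii) The mean value theorem gives
\begin{equation}
\label{mvt}
|w|\le\norm{\nabla w}_\infty\,d\quad\text{for }w\in C^1_0 .
\end{equation}
In view of (i), it remains to bound $T\one$ below by a positive multiple
of $d$. As $d$ is of class $C^2$ near $\partial\Omega$
\cite[Lemma~14.16]{GT}, smoothly truncating it gives a function
$h\in C^2(\clo)$ that is comparable to $d$ and satisfies $h\le1$. This
function is in the domain of the generator in every $L^p$. Hence, as
$t\to0$, we have $T(t)h\to h$ in $W^{2,p}$, and so in $C^1_0$. By
\eqref{mvt}, $T(1/N)h\ge h/2$ for some integer $N\ge1$. Iterating, we get
$T\one\ge Th\ge2^{-N}h$.
\end{proof}

Solutions are understood in the mild sense, as in \cite{M2}. For $s\in\R$
and $f\in L^2$, let $U(t,s)f:=u(t)$, where $u\in C([s,\infty),L^2)$ is
the unique solution of
\begin{equation}
\label{mild}
u(t)=S(t-s)f+\int_s^tS(t-r)\,a_0(r,\cdot)u(r)\,dr .
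\end{equation}
It is obtained by Picard iteration. The operators $U(t,s)$ are linear and
bounded on $L^2$, and $U(t,r)U(r,s)=U(t,s)$ for $s\le r\le t$.

\begin{lemma}
\label{comparison}
For $s\le t$ and $f\in L^2_+$,
\[
e^{-R(t-s)}S(t-s)f\le U(t,s)f\le e^{R(t-s)}S(t-s)f .
\]
In particular, $U(t,s)$ preserves order, and $U(t,s)f>0$ almost
everywhere if $t>s$ and $f\ne0$.
\end{lemma}

\begin{proof}
Mild solutions are the same as weak solutions \cite{Ba}, so
$e^{R(t-s)}U(t,s)f$ solves \eqref{mild} with $a_0+R$ in place of $a_0$.
It is thus the sum of the Picard series $\sum_{k\ge0}y_k(t)$, where
\[
y_0(t)=S(t-s)f,\qquad
y_{k+1}(t)=\int_s^tS(t-r)\,(a_0(r,\cdot)+R)\,y_k(r)\,dr .
\]
Since $0\le a_0+R\le2R$, induction gives
$0\le y_k(t)\le\frac{(2R(t-s))^k}{k!}\,y_0(t)$. The sum therefore lies
between $y_0(t)$ and $e^{2R(t-s)}y_0(t)$.
\end{proof}

\section{Globally positive solutions}
\label{Positive}

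The first proposition is the heart of the proof.

\begin{proposition}
\label{rankone}
There are constants $0<c\le C$ such that
\[
c\,\norm{Sf}_1\,S\one\le S^3f\le C\,\norm{Sf}_1\,S\one
\quad\text{for all }f\in L^2_+ .
\]
\end{proposition}

\begin{proof}
Take one $M$ for which \eqref{smooth} holds for both $S$ and $S^*$. Let
$T$ be either of them, and let $f\in L^2_+\setminus\{0\}$. Applying
\eqref{smooth} to the operator $T^*$ and the function $Tf$, we find
\[
\norm{Tf}_2^2=\ip{f}{T^*Tf}\le M\norm{Tf}_2\,\ip{f}{T^*\one}
=M\norm{Tf}_2\,\norm{Tf}_1 .
\]
Hence $Tf/\norm{Tf}_1$ belongs to
\[
K:=\{\varphi\in L^2_+:\ \ip{\varphi}{\one}=1,\ \norm{\varphi}_2\le M\}.
\]
This set is closed, bounded and convex, so it is weakly sequentially
compact. On $K\times K$ the function
$(\varphi,\psi)\mapsto\ip{S\varphi}{\psi}$ is positive by (F2). It is also
weakly sequentially continuous, because $S$ is compact. It therefore has
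a minimum $c>0$ and a maximum $C$.

For $f,g\in L^2_+\setminus\{0\}$ choose $\varphi=Sf/\norm{Sf}_1$ and
$\psi=S^*g/\norm{S^*g}_1$. As $\norm{S^*g}_1=\ip{S\one}{g}$, we obtain
\[
c\,\norm{Sf}_1\ip{S\one}{g}\le\ip{S^3f}{g}\le
C\,\norm{Sf}_1\ip{S\one}{g}.
\]
Since $g$ is arbitrary, this is the assertion.
\end{proof}

\begin{proposition}
\label{quotient}
There is $H\ge1$ with the following property. If $t\in\R$ and
$f,g\in L^2_+$ with $g\ne0$, then
\[
\esssup_\Omega\frac{U(t,t-3)f}{U(t,t-3)g}\le
H\essinf_\Omega\frac{U(t,t-3)f}{U(t,t-3)g}<\infty .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{comparison} and Proposition~\ref{rankone},
\begin{equation}
\label{twosided}
ce^{-3R}\norm{Sf}_1\,S\one\le U(t,t-3)f\le Ce^{3R}\norm{Sf}_1\,S\one ,
\end{equation}
and likewise for $g$. Dividing, we see that $H=(Ce^{6R}/c)^2$ works.
\end{proof}

A \emph{global solution} of (E)+(BC) is a map $u:\R\to L^2$ with
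$u(t)=U(t,s)u(s)$ whenever $s\le t$. Let $\mathcal P$ be the set of global
solutions $u$ such that either $u(t)\ge0$ for all $t$, or $u(t)\le0$ for
all $t$.

\begin{theorem}
\label{main}
There is a global solution $v$ such that, for every $t\in\R$, the
function $v(t)$ is continuous on $\clo$ and comparable to $d$. Moreover,
$\mathcal P=\R v$. Thus $\mathcal P$ is a vector space of dimension one,
and $u\mapsto u(0)$ is a linear isomorphism of $\mathcal P$ onto
$\R v(0)$.
\end{theorem}

\begin{proof}
\emph{Existence.} For integers $j\ge1$ and for $t\ge-j$ put
\[
u_j(t):=U(t,-j)\one\,/\,\norm{U(0,-j)\one}_1 .
\]
Fix an integer $k\ge0$, and let $j\ge k+3$. If
$u_j(-k)\ge\alpha u_{k+3}(-k)$, then the same inequality holds at time
$0$, and integrating it over $\Omega$ gives $\alpha\le1$.
Proposition~\ref{quotient} therefore yields
\[
0\le u_j(-k)\le Hu_{k+3}(-k).
\]
So the sequence $(u_j(-k))_j$ is bounded in $L^2$. Along a diagonal
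subsequence it converges weakly, for every $k$, to some $f_k\in L^2_+$.
Bounded linear operators are weakly continuous, whence
$U(-k,-k-1)f_{k+1}=f_k$ and $\ip{f_0}{\one}=1$. In particular no $f_k$ is
zero. The formula
\begin{equation}
\label{glue}
v(t):=U(t,-k)f_k\quad\text{for }t\ge-k
\end{equation}
defines a global solution, and $v(t)>0$ almost everywhere for every $t$.

By \eqref{twosided} and Lemma~\ref{smoothing}(ii), $v(t)$ is comparable
to $d$. By Lemma~\ref{comparison}, the continuous function
$S(\varepsilon)v(t-\varepsilon)$ lies between $e^{-R\varepsilon}v(t)$ and
$e^{R\varepsilon}v(t)$. It thus tends to $v(t)$ in $L^\infty$ as
$\varepsilon\to0$, and $v(t)$ is continuous.

\emph{Uniqueness.} Let $u$ be a nonnegative global solution, and put
\[
m(t):=\essinf_\Omega\frac{u(t)}{v(t)}\in[0,\infty).
\]
The function $m$ is nondecreasing, since $U(t,s)$ preserves order. Let
$\kappa:=\lim_{t\to-\infty}m(t)$. Then $w:=u-\kappa v$ is a nonnegative
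global solution. Applied to $w$ and $v$ at time $s$,
Proposition~\ref{quotient} gives $w(s)\le H(m(s)-\kappa)v(s)$. Hence
\[
0\le w(t)\le H\,(m(s)-\kappa)\,v(t)\quad\text{for all }s\le t .
\]
Letting $s\to-\infty$, we conclude that $u=\kappa v$.
\end{proof}

We close by matching this statement with \cite[Thm.~2.11]{M2}. There the
values of a globally positive solution are required to be continuous and
bounded by multiples of the principal Dirichlet eigenfunction of the
Laplacian. That eigenfunction is comparable to $d$, so $v$ meets the
requirement and the two definitions of $\mathcal P$ agree.

Also, the range of $u\mapsto u(0)$ is described there as the fiber
$\mathcal S(a_0)$ of an invariant line bundle spanned by positive
functions. Any such bundle provides $f_k\in L^2_+\setminus\{0\}$,
$k\ge0$, with $\mathcal S(a_0)=\R f_0$ and
$U(-k,-k-1)f_{k+1}\in\R f_k$. After multiplying $f_1,f_2,\dots$ by
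positive constants we have $U(-k,-k-1)f_{k+1}=f_k$. Then \eqref{glue}
defines an element of $\mathcal P$ equal to $f_0$ at time $0$. Therefore
$\mathcal S(a_0)=\R v(0)$, which is the remaining assertion of that
theorem.

\section*{Appendix: Remarks on other boundary conditions}

The Dirichlet condition entered only through (F1), (F2), inequality
\eqref{mvt} and the choice of $h$. Consider another boundary condition,
and let $\Gamma\subset\partial\Omega$ be the closed set on which it
forces $u=0$. Redefine $d:=\dist(\cdot,\Gamma)$, or $d:=\one$ if $\Gamma$
is empty. Suppose that both $S(t)$ and $S(t)^*$ satisfy the following:
\begin{itemize}
\item[(a)] (F2) holds, and (F1) holds with a domain that is a closed
subspace of $W^{2,p}(\Omega)$ whose elements vanish on $\Gamma$;
\item[(b)] for some $p>\max(n,2)$ this domain contains a function
comparable to $d$.
\end{itemize}
Every $w\in C^1(\clo)$ vanishing on $\Gamma$ satisfies
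$|w|\le\mathrm{const}\cdot\norm{w}_{C^1(\clo)}\,d$, which replaces
\eqref{mvt}. A multiple of the function in (b) serves as $h$. With these
changes, all the proofs above remain valid. We do not verify (a) and (b)
here for the mixed Dirichlet--Robin conditions outlined in the Appendix
of \cite{M2}; the relevant semigroup theory is developed in \cite{A}.

\begin{thebibliography}{99}

\bibitem{A} H. Amann, Dual semigroups and second order linear elliptic
boundary value problems, \emph{Israel J. Math.} \textbf{45} (1983),
225--254.

\bibitem{Ba} J. M. Ball, Strongly continuous semigroups, weak solutions,
and the variation of constants formula, \emph{Proc. Amer. Math. Soc.}
\textbf{63} (1977), 370--373.

\bibitem{Bi} G. Birkhoff, Extensions of Jentzsch's theorem, \emph{Trans.
Amer. Math. Soc.} \textbf{85} (1957), 219--227.

\bibitem{CLM} S.-N. Chow, K. Lu and J. Mallet-Paret, Floquet bundles for
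scalar parabolic equations, \emph{Arch. Rational Mech. Anal.}
\textbf{129} (1995), 245--304.

\bibitem{DG} D. Daners and J. Gl\"uck, The role of domination and
smoothing conditions in the theory of eventually positive semigroups,
arXiv:1701.07309.

\bibitem{DS} E. B. Davies and B. Simon, Ultracontractivity and the heat
kernel for Schr\"odinger operators and Dirichlet Laplacians, \emph{J.
Funct. Anal.} \textbf{59} (1984), 335--395.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, ``Elliptic Partial
Differential Equations of Second Order,'' 2nd ed., Springer, Berlin,
1983.

\bibitem{HP} J. H\'uska and P. \Pol, The principal Floquet bundle and
exponential separation for linear parabolic equations, \emph{J. Dynam.
Differential Equations} \textbf{16} (2004), 347--375.

\bibitem{HPS} J. H\'uska, P. \Pol\ and M. V. Safonov, Harnack
inequalities, exponential separation, and perturbations of principal
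Floquet bundles for linear parabolic equations, \emph{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} \textbf{24} (2007), 711--739.

\bibitem{KS} P. Kim and R. Song, Intrinsic ultracontractivity of
nonsymmetric diffusions with measure-valued drifts and potentials,
arXiv:math/0605757.

\bibitem{LW} J. Liang and L. Wang, The eternal solutions of parabolic
equations with boundary condition, arXiv:2504.00505.

\bibitem{L} A. Lunardi, ``Analytic Semigroups and Optimal Regularity in
Parabolic Problems,'' Birkh\"auser, Basel, 1995.

\bibitem{M1} J. \JM, Globally positive solutions of linear parabolic PDEs
of second order with Robin boundary conditions, \emph{J. Math. Anal.
Appl.} \textbf{209} (1997), 47--59.

\bibitem{M2} J. \JM, Globally positive solutions of linear parabolic
partial differential equations of second order with Dirichlet boundary
conditions, \emph{J. Math. Anal. Appl.} \textbf{226} (1998), 326--347.

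\bibitem{O} E. M. Ouhabaz, ``Analysis of Heat Equations on Domains,''
Princeton Univ. Press, Princeton, 2005.

\bibitem{P} P. \Pol, On uniqueness of positive entire solutions and other
properties of linear parabolic equations, \emph{Discrete Contin. Dyn.
Syst.} \textbf{12} (2005), 13--26.

\bibitem{PT} P. \Pol\ and I. Tere\v{s}\v{c}\'ak, Exponential separation
and invariant bundles for maps in ordered Banach spaces with applications
to parabolic equations, \emph{J. Dynam. Differential Equations}
\textbf{5} (1993), 279--303.

\end{thebibliography}
\end{document}
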